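# Multipliers of Schur-positive sets: beyond horizontal rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde and Roichman proved that $Q(AC_n)=s_1Q(A)$ for every Schur-positive set $A\subseteq\mathfrak S_{n-1}$. We characterize the multisets that can replace $C_n$ in an identity of this kind and determine the resulting identity. For large $n$, this covers every symmetry-preserving multiset with at most $1.04^n$ distinct elements. We classify the smallest such multisets and, for large $n$, all symmetry-preserving subgroups. We also extend the theorem to all parabolic subgroups of finite Coxeter groups.

## 1. Introduction

Let $n\ge2$ and $m=n-1$, and identify $\mathfrak S_m$ with the stabilizer of $n$ in $\mathfrak S_n$. Let $w_0=m\cdots21\in\mathfrak S_m$, and let $C_n$ be generated by the cycle $(1,2,\dots,n)$. Products of sets are counted with multiplicity.

For a word $u$ with distinct letters, $F_u$ is the fundamental quasisymmetric function of its descent set. Put $Q(E)=\sum_{\pi\in E}F_\pi$, extended linearly to the group algebra. A set $E$ is *Schur-positive* if $Q(E)$ is a nonnegative combination of Schur functions. We write $*$ for the Kronecker product, and $s_1^\perp=\partial/\partial p_1$.

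### Previous results

Elizalde and Roichman [ER1] proved that
$$Q(AC_n)=s_1\,Q(A)\quad\text{for every Schur-positive }A\subseteq\mathfrak S_m. \tag{1}$$
Bloom, Elizalde and Roichman [BER] strengthened this by showing that $AC_n$ is *cyclic Schur-positive*. By their characterization, this means that it is Schur-positive and that its distribution of cyclic descent sets is invariant under rotation.

Shuffles, and right multiplication by inverse descent classes, also preserve Schur-positivity [ER2]. Bloom [B] proved the analogue for left multiplication. Related work treats cyclic quasisymmetric functions [AGRR], shuffles in cycle form [AEGR], and small symmetric sets [Le]. To my knowledge, there has been no classification of the sets that can replace $C_n$, and no extension of (1) to other Coxeter groups.

### New results

Let $B$ be a multiset in $\mathfrak S_n$. Call $B$ a *multiplier* if $Q(AB)$ is symmetric for every Schur-positive set $A\subseteq\mathfrak S_m$. Call it *descent-compatible* if $Q(\sigma B)$ depends only on $\operatorname{Des}\sigma$ for $\sigma\in\mathfrak S_m$. Splitting each word at the letter $n$, put
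$$P_B(X;Y)=\sum_{u\,n\,v\,\in B}F_u(X)F_v(Y).$$

**Theorem 1.** The following are equivalent.

1. $B$ is a multiplier, and $Q(AB)$ depends only on $Q(A)$ for Schur-positive $A$.
2. $B$ is descent-compatible, and $P_B=g(X,Y)+s_1(X)\,g'(X,Y)$ for symmetric functions $g,g'$ of degrees $n-1,n-2$ in the combined alphabet.

In that case, whenever $f=Q(A)$ is symmetric,
$$Q(AB)=s_1\cdot(f*g)+s_2\cdot\big((s_1^\perp f)*g'\big). \tag{2}$$
The function $g$ is automatically Schur-positive. Hence $B$ preserves Schur-positivity whenever $g'$ is Schur-positive or zero.

The set $C_n$ is descent-compatible, and $P_{C_n}=\sum_i h_i(X)h_{m-i}(Y)=h_m(X,Y)$. So (1) is the case $g=h_m$, $g'=0$. Every pair $(g,g')$ of nonnegative integer combinations of the $h_\lambda$ occurs (Section 2).

**Theorem 2.** For sufficiently large $n$, every multiplier with at most $1.04^n$ distinct elements is descent-compatible. In this range, therefore, condition 2 of Theorem 1 characterizes all multipliers, and they all satisfy (2).

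Next let $W$ be a finite Coxeter group with roots $\Phi$ and simple roots $\Delta$. Let $\Omega=\Delta$. For an irreducible Weyl group with highest root $\theta$, we also allow $\Omega=\tilde\Delta=\Delta\cup\{-\theta\}$, which encodes Cellini's cyclic descents [C]. Write $W_K$ for the group generated by the reflections in $K$.

Call $E\subseteq W$ *$\Omega$-fine for a character $\chi$* if
$$\#\{w\in E: wK\subseteq\Phi^+\}=\langle\chi|_{W_K},1\rangle$$
for every linearly independent $K\subseteq\Omega$. We say *fine* when $\Omega$ is the simple system. In $\mathfrak S_n$, fine means $Q(E)=\operatorname{ch}\chi$, and $\tilde\Delta$-fine means in addition that $E$ is cyclic Schur-positive.

**Theorem 3.** Let $J\subseteq\Delta$, and let $T$ contain one element of each coset $W_Jw$. The following are equivalent.

1. Whenever $A\subseteq W_J$ is fine for $\chi$, the set $AT$ is $\Omega$-fine for $\operatorname{Ind}_{W_J}^W\chi$.
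2. $t\Omega\cap\Phi_J\subseteq J$ for all $t\in T$.

Such a $T$ always exists for $\Omega=\Delta$. It exists for $\Omega=\tilde\Delta$ whenever $J\neq\Delta$ and all components of $J$ have type A.

For a Young subgroup, condition 2 says that adjacent letters of $t$ from the same block always read $i,i+1$. For $\tilde\Delta$, adjacency is cyclic. For example, if $A_1\subseteq\mathfrak S_3$ and $A_2\subseteq\mathfrak S_2$ are Schur-positive, then $(A_1\times A_2)\{12345,12435\}C_5$ is cyclic Schur-positive, with generating function $Q(A_1)Q(A_2)$.

For $\mathfrak S_m\subset\mathfrak S_n$ we obtain $2^{n-2}$ sets satisfying (1), which we call *interval transversals*. For each $i$, one chooses independently one of
$$1\cdots(i-1)\;n\;i\cdots m\qquad\text{and}\qquad(n-i+1)\cdots m\;n\;1\cdots(n-i).$$
The two choices coincide for $i=1,n$. Only $C_n$ satisfies the cyclic condition, and this case recovers the result of [BER].

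**Theorem 4.** For $n\ge6$, every nonempty multiplier has size at least $n$. Exactly $2^{n-1}$ multipliers have size $n$: the sets $T$ and $w_0T$, where $T$ is an interval transversal. All of them preserve Schur-positivity. This classification fails for $n=4,5$.

**Theorem 5.** For sufficiently large $n$, exactly four subgroups of $\mathfrak S_n$ are multipliers: $C_n$, the dihedral group $C_n\cup w_0C_n$, the alternating group, and $\mathfrak S_n$. All four preserve Schur-positivity.

Finally, we determine the exact hypothesis on $A$ in (1). A quasisymmetric function $f$ is *cyclic quasisymmetric* [AGRR] if, for every $k$, the polynomial $f(x_1,\dots,x_k)$ is invariant under cyclic shifts of the variables.

**Proposition 6.** For any $A\subseteq\mathfrak S_m$, we have $Q(AC_n)=s_1Q(A)$ if and only if $Q(A)$ is cyclic quasisymmetric.

## 2. Preliminaries

We use the classical facts that Knuth classes, inverse descent classes and conjugacy classes are Schur-positive, and that a Knuth class of shape $\lambda$ has $Q=s_\lambda$ (see [ER2]).

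Call $\sigma,\sigma'\in\mathfrak S_m$ *neighbours* if they differ by exchanging two consecutive values in nonadjacent positions. Neighbours have the same descent set. Each descent class is connected by such exchanges, because it encodes the linear extensions of a poset.

Let $B_i$ be the multiset in $\mathfrak S_m$ obtained from $\{b\in B:b(i)=n\}$ by erasing $n$.

**Lemma 7.**

(a) If $B$ is a multiplier, then $Q(aB)$ is symmetric for every $a\in\mathbb Q\mathfrak S_m$ with $Q(a)$ symmetric.

(b) $B$ is descent-compatible if and only if $Q(AB)$ depends only on $Q(A)$ for Schur-positive $A$.

(c) If $B$ is descent-compatible, then $B_1$ and $B_n$ are multiset unions of inverse descent classes.

*Proof.* Let the neighbours $\sigma,\sigma'$ differ in the values $v,v+1$. The set $Y$ of permutations in which $v$ precedes $v+1$ is a union of inverse descent classes. It contains exactly one of the two neighbours, say $\sigma$. Replacing $\sigma$ by $\sigma'$ gives a set $Y'$ with $Q(Y')=Q(Y)$ and $Y-Y'=\sigma-\sigma'$. These differences span $\ker Q$, which proves (b). Together with the Knuth classes, they span all $a$ with $Q(a)$ symmetric, which proves (a).

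The multiplicities of $12\cdots n$ and $n\cdots21$ in $\sigma B$ are those of $\sigma^{-1}$ in $B_n$ and of $\sigma^{-1}w_0$ in $B_1$. This proves (c). ∎

The definition of $F$ gives
$$Q(E)=\sum_i x_i\,P_E(x_1,\dots,x_i;\,x_{i+1},x_{i+2},\dots). \tag{3}$$

*Proof of Proposition 6.* Let $f=Q(A)$. The rotations of $\sigma n$ are the words $unv$ with $\sigma=vu$. Also $\sum_{\sigma=vu}F_v(Y)F_u(X)=F_\sigma(Y,X)$. Thus, in $k$ variables,
$$Q(AC_n)=\sum_{i=1}^k x_i\,f(x_{i+1},\dots,x_k,x_1,\dots,x_i). \tag{4}$$
If $f$ is cyclically invariant, this equals $s_1f$. Conversely, (4) is always cyclically invariant. If it equals $s_1f$, then $f$ is cyclically invariant too. ∎

**Examples for Theorem 1.** Cut $12\cdots m$ into two families of factors, with lengths given by compositions $\beta$ and $\gamma$. Let $B$ consist of all $unv$, where $u$ is a shuffle of the first family and $v$ is a shuffle of the second. By the shuffle rule for $F$ and (3), $B$ is descent-compatible and $P_B=h_\beta(X)h_\gamma(Y)$. Multiset unions of these sets realize all the pairs $(g,g')$ mentioned after Theorem 1.

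## 3. Proof of Theorem 1

We use the standard duality with noncommutative symmetric functions [G+] and basic facts about free Lie algebras [R].

### 3.1. Functionals and derivations

Let $N=\mathbb Q\langle\ell_1,\dots,\ell_n\rangle$, with $\deg\ell_k=k$. Let $L$ be the free Lie algebra on the $\ell_k$, and let $I$ be the commutator ideal of $N$. Put $\ell=\sum\ell_k$, and let $\mathbf h_k$ be the degree $k$ part of $\exp\ell$. Then $\mathbf h_1,\dots,\mathbf h_n$ also generate $N$ freely. Write $\mathbf h_\beta=\mathbf h_{\beta_1}\mathbf h_{\beta_2}\cdots$.

Identify a quasisymmetric function $f$ of degree $k\le n$ with the functional on $N_k$ that sends $\mathbf h_\beta$ to the coefficient of the monomial function $M_\beta$ in $f$. Then $f$ is symmetric exactly when it vanishes on $I$. In that case it acts by the Hall scalar product, under $\mathbf h_k\mapsto h_k$, $\ell_k\mapsto p_k/k$. Hence $p_\lambda$ is supported on the words in the $\ell_k$ whose indices rearrange $\lambda$. Also $p_kf=f\circ\partial_k$ for symmetric $f$, where $\partial_k=\partial/\partial\ell_k$.

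Adjoin a letter $e$ of degree 1, and let $\mathcal M$ be the degree $n$ part of $NeN$. Identify a functional $\Psi$ on $\mathcal M$ with $\sum\Psi(\mathbf h_\beta e\mathbf h_\gamma)M_\beta(X)M_\gamma(Y)$. Since $n$ can occur only at the end of an increasing block,
$$Q(E)=P_E\circ D,$$
where $D:N\to NeN$ is the derivation with $D\mathbf h_k=\mathbf h_{k-1}e$ for $1\le k\le n$.

For a word $w=\ell_{i_1}\cdots\ell_{i_r}$ of degree at most $m$, let $D_w$ be the derivation with
$$D_w(\ell_{\deg w+1})=[\ell_{i_1},[\ell_{i_2},\dots,[\ell_{i_r},e]\dots]]$$
that kills the other generators. In particular, $D_\emptyset\ell_1=e$.

In degrees at most $n$ we have $D\exp\ell=(\exp\ell)e$. The formula for the derivative of the exponential gives $D\ell=\frac{\operatorname{ad}\ell}{1-\exp(-\operatorname{ad}\ell)}\,e$ in these degrees. Therefore
$$D=D_\emptyset+\tfrac12D_{\ell_1}+\sum_{\deg w\ge2}c_wD_w\qquad(c_w\in\mathbb Q). \tag{5}$$

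Let $R_{g,g'}=g(X,Y)+s_1(X)g'(X,Y)$. Since $\partial_1\mathbf h_k=\mathbf h_{k-1}$, this is the functional
$$R_{g,g'}(UeV)=g(UV)+g'((\partial_1U)V).$$
Its value on $U[\ell_k,e]V$ is $g'(UV)$ for $k=1$, and $0$ otherwise. It follows that
$$R_{g,g'}\circ D_\emptyset=p_1g+\tfrac12p_1^2g',\qquad R_{g,g'}\circ D_{\ell_1}=p_2g',\qquad R_{g,g'}\circ D_w=0\quad(\deg w\ge2). \tag{6}$$
By (5),
$$R_{g,g'}\circ D=s_1g+s_2g'. \tag{7}$$

**Lemma 8.** The subspaces $D_w(N_n)$ span $\mathcal M$.

*Proof.* Let $L'$ be the part of the free Lie algebra on the $\ell_k$ and $e$ that is linear in $e$. It is spanned by the iterated brackets $[\ell_{i_1},[\dots,[\ell_{i_r},e]\dots]]$. By the Poincaré–Birkhoff–Witt theorem, a free associative algebra is spanned by powers of Lie elements. So $\mathcal M$ is spanned by the degree $n$ parts $E(y,z)$ of $\frac d{dt}\exp(y+tz)|_{t=0}$, where $y=y_1+\dots+y_n\in L$ and $z=z_1+\dots+z_n\in L'$. Here subscripts denote degrees.

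Suppose that each $y_k$ has a nonzero coefficient of $\ell_k$. Then the $y_k$ generate $L$ freely. The derivation $D':y_k\mapsto z_k$ maps $L$ into $L'$, so it is a combination of the $D_w$, and $E(y,z)\in D'(N_n)$. Such $y$ are Zariski dense, which proves the lemma. ∎

### 3.2. A stability property

Let $\mathcal P=\{(Q(a),P_{aB}):a\in\mathbb Q\mathfrak S_m\}$, a vector space of pairs of functionals. A *Lie derivation* is a degree-preserving derivation $\delta$ of $N$ with $\delta L\subseteq L$. We extend it by $\delta e=0$.

**Lemma 9.** If $(f,\Psi)\in\mathcal P$ and $\delta$ is a Lie derivation, then $(f\circ\delta,\Psi\circ\delta)\in\mathcal P$.

*Proof.* Regard $1,\dots,n$ as noncommuting letters, and let $\langle\ ,\ \rangle$ make words orthonormal. For a Lie series $y=\sum y_k$ in the letters $1,\dots,m$, put
$$a_y=\sum_{\sigma\in\mathfrak S_m}\langle\exp y,\sigma^{-1}\rangle\,\sigma,$$
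reading $\sigma^{-1}$ as a word. Every $\sigma$ equals some $a_y$: take $\exp y=\exp(\sigma^{-1}(1))\cdots\exp(\sigma^{-1}(m))$. By linearity, it suffices to treat $a=a_y$.

A permutation $\sigma$ increases along a word $u$ exactly when $u$ is a subword of $\sigma^{-1}$. By Ree's theorem [R, Ch. 3], the map $u\mapsto\langle\exp y,u\rangle$ is multiplicative for the shuffle product. Suppose the letters of $u_1,\dots,u_r$ partition $[m]$. Then the total weight in $a_y$ of the permutations increasing along every $u_i$ is $\prod_i\langle\exp y,u_i\rangle$.

Let $\operatorname{ev}_y$ be the algebra map with $\ell_k\mapsto y_k$ that sends $e$ to the letter $n$. Evaluating on $\mathbf h_\beta$ and $\mathbf h_\beta e\mathbf h_\gamma$, we obtain
$$Q(a_y)=\langle\operatorname{ev}_y(\cdot),12\cdots m\rangle,\qquad P_{a_yB}=\langle\operatorname{ev}_y(\cdot),B\rangle.$$
Now replace $y$ by the Lie series $y+t\operatorname{ev}_y(\delta\ell)$ and differentiate at $t=0$. The derivative of the evaluation map is $\operatorname{ev}_y\circ\delta$. ∎

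Let $\mathcal P_s\subseteq\mathcal P$ consist of the pairs with $f$ symmetric. Since $\delta I\subseteq I$, this subspace is also stable. Taking $a$ to be the identity shows that $(h_m,P_B)\in\mathcal P_s$.

Let $\vartheta_k$ be the Lie derivation that multiplies a word by its number of letters $\ell_k$.

### 3.3. Condition 2 implies condition 1 and formula (2)

By Lemma 9, $\mathcal P_s$ contains every joint eigencomponent of $(h_m,R_{g,g'})$ for the $\vartheta_k$. The component indexed by $\lambda\vdash m$ is
$$\big(f,\;R_{f*g,\ (s_1^\perp f)*g'}\big),\qquad f=p_\lambda/z_\lambda.$$
Indeed, Kronecker multiplication by $p_\lambda/z_\lambda$ extracts the $p_\lambda$ term. Also $s_1^\perp(p_\lambda/z_\lambda)$ equals $p_\nu/z_\nu$ if $\lambda=\nu\cup(1)$, and is $0$ if $\lambda$ has no part 1.

By linearity, the displayed pair lies in $\mathcal P$ for every symmetric $f$. By (7), formula (2) holds for some $a$ with $Q(a)=f$. By descent-compatibility, it holds for all such $a$.

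Setting $X=0$ gives $g=Q(B_1)$, which is Schur-positive by Lemma 7(c).

### 3.4. Condition 1 implies condition 2

By Lemma 7(b), $B$ is descent-compatible. Consider degree-preserving derivations $D':N\to NeN$.

- Call $D'$ *good* if, for all $(f,\Psi)\in\mathcal P_s$, the function $\Psi\circ D'$ is symmetric, and is zero when $f=0$.
- Call $D'$ *null* if $\Psi\circ D'=0$ for all $(f,\Psi)\in\mathcal P_s$.

Both classes are vector spaces, and null derivations are good. By Lemma 7, $D$ is good.

For a Lie derivation $\delta$ we have
$$\Psi\circ[\delta,D']=(\Psi\circ\delta)\circ D'-(\Psi\circ D')\circ\delta.$$
If $D'$ is good, Lemma 9 shows that $[\delta,D']$ is good. If moreover $\delta N\subseteq I$, then $[\delta,D']$ is null: the first term vanishes because $f\circ\delta=0$, and the second because $\Psi\circ D'$ is symmetric.

Each $D_w$ is an eigenvector of $[\vartheta_k,\cdot\,]$. The eigenvalue $-1$ occurs only for $D_\emptyset$ when $k=1$, and only for $D_{\ell_1}$ when $k=2$. So (5) shows that $D_\emptyset$ and $D_{\ell_1}$ are good.

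**Claim.** $D_w$ is null whenever $\deg w\ge2$.

We use induction on $\deg w$, so all $D_u$ with $\deg u<\deg w$ are good. Put $k=\deg w+1$. For $Z\in[L,L]$ of degree $k$, let $\delta_Z$ send $\ell_k$ to $Z$ and kill the other generators. If $\deg u<\deg w$, then $-[\delta_Z,D_u]$ is null. It sends $\ell_k$ to $D_uZ$ and kills the other generators. Write $w=\ell_au$.

*Case 1: $a\ne\deg u+1$.* Take $Z=[\ell_a,\ell_{\deg u+1}]$. Then $-[\delta_Z,D_u]=D_w$.

*Case 2: $a=\deg u+1$.* Since $\deg w\ge2$, we can write $u=\ell_bv$. Put $j=\deg v+1$, so that $a=b+j$, and take $Z=[[\ell_a,\ell_b],\ell_j]$. The Leibniz rule gives
$$-[\delta_Z,D_v]=D_w-\kappa D_{\ell_b\ell_av},$$
with $\kappa=1$ if $b\ne j$ and $\kappa=2$ if $b=j$. Since $b<a$, the word $\ell_b\ell_av$ falls under Case 1. This proves the claim.

The symmetric function $P_B\circ D_\emptyset$ vanishes on words without $\ell_1$, so it is divisible by $p_1$. Similarly, $P_B\circ D_{\ell_1}$ is divisible by $p_2$. By (6) and the claim, we can choose $g,g'$ with $(P_B-R_{g,g'})\circ D_w=0$ for all $w$. Lemma 8 gives $P_B=R_{g,g'}$. ∎

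## 4. Proof of Theorem 2

Let $B$ be a multiplier with $s$ distinct elements that is not descent-compatible. Then there are neighbours $\sigma_0,\sigma_0'$ with $Q(\sigma_0B)\ne Q(\sigma_0'B)$. Say they differ in positions $q,r$.

Choose fair random bits $\xi_1,\dots,\xi_m$, independent except that $\xi_q=\xi_r$. Let $\sigma(i)$ be the lexicographic rank of $(\xi_i,\sigma_0(i))$. The values $\sigma(q),\sigma(r)$ are consecutive, so exchanging them gives a neighbour $\sigma'$. By Lemma 7(a),
$$\Theta(\xi)=Q(\sigma B)-Q(\sigma'B)$$
is symmetric. Moreover $\Theta(0)\neq0$. We bound $\Pr[\Theta\ne0]$ in two ways.

*Lower bound.* At most $2s$ descent sets occur in the $F$-expansion of $\Theta(0)$. Repeatedly choose a position on which the remaining sets disagree, and keep the smaller class. After $t\le\log_2(2s)$ steps, exactly one set remains.

Let $\psi(\xi)$ be the sum of the $F$-coefficients of $\Theta(\xi)$ over all descent sets satisfying these $t$ conditions. Then $\psi(0)\ne0$. Each descent indicator of $\sigma b$ or $\sigma'b$ depends on at most two bits, so $\psi$ is a multilinear polynomial of degree at most $2t$ in the independent bits.

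Choose a monomial of $\psi$ of top degree. However the bits outside it are fixed, some assignment of its own bits makes $\psi$ nonzero. Hence
$$\Pr[\Theta\ne0]\ge2^{-2t}\ge(2s)^{-2}.$$

*Upper bound.* Suppose $\Theta(\xi)\ne0$. Choose a composition $\beta$ with as few parts as possible such that $M_\beta$ occurs in $\Theta(\xi)$. By symmetry, we may take $\beta$ to be a partition. By minimality, the coefficients of $F_\beta$ and $M_\beta$ agree. So some $\sigma b$ or $\sigma'b$ has a partition as its descent composition.

Fix $b\in B$. At least $\lfloor n/2\rfloor-3$ of the pairs $\{b(1),b(2)\},\{b(3),b(4)\},\dots$ avoid $q,r,n$. The relative orders that $\sigma$ gives these pairs are independent, and each outcome has probability at most $3/4$. The same holds for $\sigma'$. There are $e^{O(\sqrt n)}$ partitions of $n$, so
$$\Pr[\Theta\ne0]\le2s\,e^{O(\sqrt n)}(3/4)^{n/2}.$$

Together these bounds give $s\ge(4/3)^{n/6}e^{-O(\sqrt n)}$. Since $1.04^6<4/3$, the theorem follows. ∎

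## 5. Proof of Theorem 3

The sufficiency argument is in the spirit of Solomon's Mackey formula [S]. In type A, it is also closely related to Bloom's $D$-symmetry [B].

Choose a dominant vector $\lambda$ with $\Delta\cap\lambda^\perp=J$. Then $\Phi_J=\Phi\cap\lambda^\perp$, and $t\mapsto\mu_t=t^{-1}\lambda$ is a bijection $T\to W\lambda$. For $\sigma\in W_J$ and a root $\gamma\notin\Phi_J$, we have $\sigma\gamma>0$ if and only if $(\gamma,\lambda)>0$.

Every linearly independent $K\subseteq\Omega$ is a simple system for $W_K$. Hence each $W_K$-orbit contains exactly one $K$-dominant vector $\mu$, and its stabilizer in $W_K$ is $W_{K\cap\mu^\perp}$ [H, §1.12].

**2 implies 1.** Put $K_t=tK\cap\Phi_J\subseteq J$. Then $\sigma tK\subseteq\Phi^+$ if and only if $\mu_t$ is $K$-dominant and $\sigma K_t\subseteq\Phi^+$. The elements $t$ with $\mu_t$ $K$-dominant represent the double cosets $W_J\backslash W/W_K$, and they satisfy $W_J\cap tW_Kt^{-1}=W_{K_t}$. Summing over these $t$ and applying Mackey's formula,
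$$\#\{w\in AT:wK\subseteq\Phi^+\}=\sum_t\langle\chi|_{W_{K_t}},1\rangle=\langle(\operatorname{Ind}_{W_J}^W\chi)|_{W_K},1\rangle.$$

**1 implies 2.** Fix $\gamma\in\Omega$. Apply condition 1 with $K=\{\gamma\}$ to $A=\{1\}$, which is fine for the trivial character. It says that $\#\{t:t\gamma>0\}$ is the number of orbits of the reflection $s_\gamma$ on $W\lambda$. This number is $\#\{t:(t\gamma,\lambda)\ge0\}$. The first of these two sets is contained in the second, so they are equal. In particular, $t\gamma$ is never a negative root of $\Phi_J$.

Suppose some $t\gamma=\beta$ is a nonsimple positive root of $\Phi_J$, and let $J'$ be the component of $J$ that supports it. Choose $\sigma\in W_{J'}$ with $\sigma\beta=\alpha\in J'$, and put $\sigma'=s_\alpha\sigma$. These two elements give the same sign to every root except $\pm\beta$.

The set $Y=\{\tau\in W_{J'}:\tau^{-1}\alpha>0\}$ is fine in $W_{J'}$, by the implication already proved, applied to $\{1\}\subseteq W_{\{\alpha\}}\subseteq W_{J'}$. It is therefore fine in $W_J$, with the trivial character on the other factors. It contains $\sigma$ but not $\sigma'$.

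Since $\beta$ is not simple, replacing $\sigma$ by $\sigma'$ gives a set $Y'$ that is fine for the same character. However,
$$\#\{w\in YT:w\gamma>0\}-\#\{w\in Y'T:w\gamma>0\}=\#\{t:t\gamma=\beta\}>0.$$
This contradicts condition 1.

**Existence.** For $\Omega=\Delta$, take the minimal coset representatives. For such a $t$, the element $t^{-1}$ maps $J$ to positive roots. If $t\gamma\in\Phi_J$ with $\gamma$ simple, then $t\gamma$ is positive, and $\gamma$ is a nonnegative combination of $t^{-1}J$. This forces $\gamma\in t^{-1}J$.

For $\Omega=\tilde\Delta$ and $J\ne\Delta$, the set $w\Omega\cap\Phi_J$ is a proper subset of $w\Omega$. So it is linearly independent, with pairwise nonpositive inner products. In type A, view the root $e_i-e_j$ as an arrow $i\to j$. Such a set is then a union of disjoint directed paths, so some $u\in W_J$ maps it into $J$. Take $t=uw$. ∎

## 6. Proof of Theorem 4

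Let $\varepsilon_k(\pi)$ be $1$ if $k$ is an ascent of $\pi$, and $-1$ otherwise. Put $\varepsilon_K(\pi)=\prod_{k\in K}\varepsilon_k(\pi)$, extended linearly. The *type* of $K\subseteq[n-1]$ is the multiset of lengths of its maximal intervals.

If $Q(E)$ is symmetric, the number of elements of $E$ ascending throughout $K$ is a monomial coefficient that depends only on the type of $K$ (compare [Le]). Expanding the product shows that $\varepsilon_K(E)$ also depends only on the type.

Let $B$ be a multiplier. Since $\varepsilon_{\{j\}}(\mathfrak S_mB)=m!\,(|B_{j+1}|-|B_j|)$,
$$|B_1|,\dots,|B_n|\ \text{ is an arithmetic progression.} \tag{8}$$

Fix $q,r\in[m]$ with $|q-r|\ge2$. For $i\in[n]$ and $j\in[n-1]$ with $i\ne j,j+1$, define
$$\phi(i,j)=\#\{b\in B:b(i)=n,\ b(j)=q,\ b(j+1)=r\}-\#\{b\in B:b(i)=n,\ b(j)=r,\ b(j+1)=q\}.$$

**Lemma 10.** The function $\phi$ is constant in each of the following cases.

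(a) $n\ge6$ and all $|B_i|=1$. In this case $\phi=0$.

(b) $n\ge9$ and $B$ is a group.

*Proof.* Choose $\sigma\in\mathfrak S_m$ uniformly subject to $\sigma(q)=m-1$ and $\sigma(r)=m$. Let $\sigma'$ exchange these two values. By Lemma 7(a),
$$\rho(K)=\tfrac12\mathbb E\,\varepsilon_K(\sigma B-\sigma'B)$$
depends only on the type of $K$.

An element $b$ contributes only if $q,r$ occupy positions $j,j+1$ with $j\in K$. It then contributes $\pm\mathbb E\,\varepsilon_{K\setminus\{j\}}(\sigma b)$, with the sign used in $\phi$. In $\sigma b$, these two positions hold values larger than all others except $n$.

Put $d(k,j)=\phi(k+1,j)-\phi(k,j)$ for $|k-j|\ge2$. We obtain
$$\begin{aligned}
\rho(\{j\})&=\textstyle\sum_i\phi(i,j)=:c,\\
\rho(\{j,j+1\})&=2\big(\phi(j+2,j)-\phi(j,j+1)\big)=:2c',\\
\rho(\{j,k\})&=d(k,j)+d(j,k),\\
\rho(\{j,k,k+1\})&=\tfrac13\big(d(k+1,j)-d(k,j)-c\big)+d(j,k+1)-d(j,k).
\end{aligned}$$
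The third line assumes $|j-k|\ge2$, and the fourth assumes $j\notin[k-1,k+2]$. The fourth uses the following values when positions $k,k+1,k+2$ avoid $q,r$: the mean of $\varepsilon_k\varepsilon_{k+1}$ is $-1$ if $n$ is in the middle position, $0$ if $n$ is in an end position, and $-1/3$ otherwise.

The third line is constant, so $d(j,k+1)-d(j,k)=-\big(d(k+1,j)-d(k,j)\big)$. The fourth then shows that $d(k+1,j)-d(k,j)$ is a constant $\kappa$. Hence there are constants $a_\pm$ with
$$d(k,j)=\kappa(k-j)+a_\pm\qquad\text{for }\pm(k-j)\ge2.$$
We now show that $d=0$.

In case (b), divide $\phi$ by the order of the pointwise stabilizer of $q,r,n$, so that its values lie in $\{0,\pm1\}$. Each of the columns $\phi(\cdot,1)$ and $\phi(\cdot,n-1)$ is a polynomial of degree at most 2 that takes at most three values on at least seven points. Both are therefore constant, and $\kappa=a_\pm=0$.

In case (a), $\sum_j|\phi(i,j)|\le1$ for every $i$. So $d(1,3),\dots,d(1,n-1)$ is an integer arithmetic progression whose absolute values sum to at most 2. Either it vanishes, or $n=6$ and it is $\pm(1,0,-1)$.

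In the latter case $\kappa\ne0$. Columns 1 and 5 of $\phi$ then have at least two nonzero entries each, and columns 2 and 4 have at least one each. Column 3 also has one, because $d(1,3)\ne0$. This gives seven nonzero entries in six rows, which is impossible. So $\kappa=a_-=0$. Finally, $(n-3)|a_+|=\sum_j|d(n-1,j)|\le2$ gives $a_+=0$.

Thus in both cases $\phi(i,j)=L_j$ for $i<j$ and $\phi(i,j)=R_j$ for $i>j+1$, with $L_j,R_j\in\{0,\pm1\}$. The first two lines become
$$(j-1)L_j+(n-1-j)R_j=c,\qquad R_j-L_{j+1}=c'.$$
Comparing $j=1,2$ in the first equation gives $R_1-L_2=(n-3)(R_2-R_1)$. Since $n-3>2$, we get $c'=0$. By induction on $j$, all $L_j$ and $R_j$ equal $R_1$. In case (a), this constant is 0 by the bound on each row. ∎

Now let $n\ge6$ and let $B$ be nonempty. A nonconstant progression in (8) has sum at least $\binom n2>n$. So $|B|\ge n$, with equality only if all $|B_i|=1$.

In that case write $B=\{u_i\,n\,v_i\}$, where $u_i$ has length $i-1$. By Lemma 10(a), adjacent letters within $u_i$ or $v_i$ are consecutive integers. Each of these words is therefore an increasing or decreasing interval.

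For $|j-k|\ge2$, the quantities $\varepsilon_{\{j,k\}}(B)$ and $\varepsilon_{\{j,k\}}(w_0B)$ do not depend on $j,k$. Their half-sum is the sum of $\varepsilon_j\varepsilon_k$ over the $n-4$ elements with $i\notin\{j,j+1,k,k+1\}$. For $\{j,k\}=\{1,3\}$ every term is 1. So every term is 1 for $\{1,n-1\}$ as well. Hence, for each $i$, the words $u_i$ and $v_i$ have a common direction $\eta_i=\pm1$.

The half-difference is $(\eta_{j+1}-\eta_j)+(\eta_{k+1}-\eta_k)$. Since $n\ge6$, for each $j$ there is a $k\in[n-1]$ outside $[j-1,j+2]$. Comparing $\{j,k\}$ with $\{j+1,k\}$ shows that $\eta$ is an arithmetic progression, so it is constant. Thus $B$ or $w_0B$ is an interval transversal.

Conversely, interval transversals $T$ preserve Schur-positivity by Theorem 3. So do the sets $w_0T$, because $Q(Aw_0)=\omega Q(A)$ when $Q(A)$ is symmetric.

For $n=4,5$, any two compositions of $n$ with the same parts are cyclic shifts of each other. By (4), $\tau C_n$ is then a multiplier for every $\tau\in\mathfrak S_m$. Taking $\tau$ to be the transposition $(2,3)$ gives one that is not in the list. ∎

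## 7. Proof of Theorem 5

The cyclic and dihedral groups preserve Schur-positivity by Theorem 4. For the other two groups $G$, the product $AG$ is a union of copies of the sets of even and of odd permutations. Both sets are unions of conjugacy classes, so $AG$ is Schur-positive.

Conversely, let $G$ be a multiplier subgroup that does not contain the alternating group. Let $H=G_n$ be the stabilizer of $n$. Each $|G_i|$ is $0$ or $|H|$, so $G$ is transitive by (8).

**Step 1: $|G|\le\exp(O(\sqrt n\log n))$.** Maróti [M] proved that a primitive group of degree $n$ not containing the alternating group has order less than $50n^{\sqrt n}$. So assume that $G$ is imprimitive.

By Lemma 10(b), each $\phi$ is constant. Suppose one is nonzero; after exchanging $q,r$ if necessary, it is positive. Then for each $j<m$, some element of $H$ maps $(j,j+1)$ to $(q,r)$. This makes $H$ transitive on $[m]$ and $G$ primitive, a contradiction. Hence every $\phi$ vanishes.

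Define a graph $\Gamma$ on $[m]$ whose edges are the pairs $\{j,j+1\}$ all of whose images under $H$ are pairs of consecutive integers. This graph is $H$-invariant, and its components are paths on intervals.

If $\{j,j+1\}$ is not an edge, some $h\in H$ maps $(j,j+1)$ to a nonconsecutive pair $(q,r)$. Since $\phi(n,j)=0$, some $h'\in H$ maps it to $(r,q)$. Then $h^{-1}h'$ exchanges $j$ and $j+1$. So $H$ permutes the components of $\Gamma$ transitively.

Let $k$ be the number of components. Then $|H|\le2^kk!$, and every $H$-orbit in $[m]$ has size divisible by $k$. Let $b$ be the size of a nontrivial block of $G$ containing $n$. This block is a union of $H$-orbits, so $b\equiv n\equiv1\pmod k$. Hence also $n/b\equiv1\pmod k$. Both $b$ and $n/b$ exceed 1, so $n\ge(k+1)^2$. The bound $|G|\le n2^kk!$ completes Step 1.

**Step 2: identifying $G$.** For large $n$, Theorem 2 and Lemma 7(c) show that $G_1$ and $G_n$ are unions of inverse descent classes.

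Suppose a word in $G_1$ or $G_n$ has two adjacent letters that are not consecutive integers. Exchanging them preserves the inverse descent set. So $G$ contains an adjacent transposition $(i,i+1)$. By transitivity, some conjugate of it in $G$ fixes $n$, so $H$ contains a transposition. For $m\ge4$ this transposition is not monotone as a word, and the same exchange argument puts an adjacent transposition $(j,j+1)$ in $H$.

The word of $(j,j+1)$ is $\cdots(j-1)(j+1)\,j\,(j+2)\cdots$. Applying the exchange argument to it puts $(j-1,j)$ and $(j+1,j+2)$ in $H$, whenever they lie in $\mathfrak S_m$. By induction $H=\mathfrak S_m$, so $G=\mathfrak S_n$, a contradiction.

Hence $G_1$ and $H$ are subsets of $\{1,w_0\}$. If $|H|=2$, then $G_1=H=\{1,w_0\}$. So $G$ contains $w_0$ and the generator $n12\cdots m$ of $C_n$, and $G$ is the dihedral group. If $|H|=1$, then $G$ is an interval transversal by Theorem 4, since it contains the identity. It therefore contains $n12\cdots m$, and $G=C_n$. ∎

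**Remark.** For $n\ge4$, the alternating group is a multiplier that is not descent-compatible, by Lemma 7(c). So Theorem 2 requires some bound on the size. I have not optimized the constant $1.04$ or determined the least $n$ from which Theorems 2 and 5 hold.
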